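\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{mdframed}
\usepackage[margin=1cm,font=small]{caption}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EMW}{\mathsf{EMW}}
\newcommand{\DSN}{\mathsf{DSN}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\title{Edge-Minimum Walks for Regular Languages:\\ A Complexity Dichotomy}
\author{Claude}
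\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a regular language $L$. Given an edge-labeled directed graph, we want an $st$-walk that spells a word of $L$ and uses as few \emph{distinct} edges as possible. Amarilli, Groz, and Wein solved this problem in polynomial time when $L$ constrains the length of the walk modulo a constant, and asked which other languages are tractable. We answer this question for all regular languages. We identify a single, decidable obstruction. If $L$ has it, then the problem is \NP-hard, even to approximate within some constant factor. If not, then the problem is in polynomial time, even with costs on edges.

The classification extends to Directed Steiner Network with a fixed regular constraint on each of a fixed number of terminal pairs. In particular, that problem is tractable for constraints in arbitrary finite groups.
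\end{abstract}

\section{Introduction}
\label{sec:intro}

Take a directed graph whose edges are labeled $0$ or $1$, with terminals $s$ and $t$. How hard is it to find an $st$-walk that spells a given periodic pattern and uses as few distinct edges as possible? For the pattern $(01)^*$, repeating an edge never helps, and a shortest walk is optimal. For $(000)^*$, repeating edges does help, and a polynomial-time algorithm was found only recently, by Amarilli, Groz, and Wein~\cite{AGW24}. For $(001)^*$, as we will see, the problem is \NP-hard. This paper explains these three answers, and gives the answer for every regular language $L\subseteq\Sigma^*$.

\begin{mdframed}
\textbf{Edge-Minimum Walk for $L$ ($\EMW(L)$):}\\
\textbf{Input:} A directed graph $G$ with edges labeled by letters of $\Sigma$, and terminals $s,t$.\\
\textbf{Output:} Among the $st$-walks whose label belongs to $L$, one with the fewest distinct edges, or a report that there is no such walk.
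\end{mdframed}

In the version \emph{with costs}, edges have nonnegative rational costs, and each edge is paid for once, however often it is traversed. The language is always fixed. Deciding whether a solution with at most a given number of edges exists is clearly in \NP. The paper~\cite{AGW24} treats the languages $a^r(a^q)^*$, and ends by asking for which regular languages, and for which constraints in a finite semigroup, the problem is in polynomial time.

The question belongs to \emph{network design}. Directed Steiner Network (\textsf{DSN}) asks for a cheapest subgraph connecting $k$ given pairs of terminals, and for fixed $k$ it reduces to a single problem $\EMW(L)$. Feldman and Ruhl~\cite{FR06} showed that \textsf{DSN} is polynomial for fixed $k$. Feldmann and Marx~\cite{FM23} explained this by bounding the cutwidth of minimal solutions, and~\cite{AGW24} added modular constraints on the lengths. In contrast, Khodaverdian, Weitz, Wu, and Yosef~\cite{KWWY16} showed that two pairs are already \NP-hard if each pair has its own set of usable edges. A classification of $\EMW(L)$ has to account for all of these results.

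The question also belongs to \emph{database theory}, where $\EMW(L)$ is the smallest witness problem~\cite{MRY19,HS24} for the regular path query $L$. Regular languages have been classified for the existence of a matching simple path~\cite{BBG20} and of a matching trail~\cite{MNP23}. A partial classification was given in~\cite{AGMM24} for resilience, where edges are deleted to falsify the query. Marsault~\cite{Mar24} proved that, for a particular language, it is hard to enumerate the matching walks that are minimal under edge inclusion. We know of no earlier classification for smallest witnesses of regular path queries.

\paragraph{Our results.}
Call a nonempty word $b$ \emph{idempotent} if $ubv\in L\Leftrightarrow ubbv\in L$ for all words $u,v$. Every nonempty word has an idempotent power. Let $\Mix(b,c)$ be the set of concatenations of copies of $b$ and $c$ that use each of them at least once.

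\begin{definition}[Obstruction]
\label{def:obstruction}
An \emph{obstruction} for $L$ consists of two idempotent words $b,c$ with the same first letter, two words $x,z$, and a finite set $Y$ of words, such that the following hold, where $\langle X\rangle$ denotes the language $x\,X\,(YX)^*\,z$:
\begin{itemize}
\item[(O1)] $\langle\{b,c\}\rangle$ contains a word of $L$;
\item[(O2)] neither $\langle\{b\}\cup\Mix(b,c)\rangle$ nor $\langle\{c\}\cup\Mix(b,c)\rangle$ contains a word of $L$.
\end{itemize}
\end{definition}

We call the factors taken from $X$ \emph{passes}, and we call $x$, $z$, and the words of $Y$ \emph{connectors}. An obstruction describes a situation in which the walk must make a pass with $b$ alone and a pass with $c$ alone. The two passes can share edges because they have a letter in common, but neither can be replaced by a mixture. Our main result is that this is the only source of hardness.

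\begin{theorem}
\label{thm:main}
Let $L$ be a regular language.
\begin{enumerate}
\item If $L$ has no obstruction, then $\EMW(L)$ is solvable in polynomial time, even with costs.
\item If $L$ has an obstruction, then $\EMW(L)$ is \NP-hard to approximate within some factor $1+\varepsilon_L>1$, even without costs.
\end{enumerate}
Given an automaton for $L$, it is decidable which case holds.
\end{theorem}

\begin{example}
For $L=(001)^*$, take $b=001$, $c=010$, $x$ empty, $Y=\{0\}$, and $z=01$. Then $b\,0\,c\,z=(001)^3$ is in $L$. No word of $L$ starts with $c$, ends with $bz$, or has a factor $bc$ or $cb$. This gives (O2), so $\EMW(L)$ is \NP-hard.
\end{example}

The first item is the difficult one. Its proof uses compactness, so it gives no explicit exponent. In particular, it does not improve the running times of~\cite{FR06,AGW24} on the languages treated there.

\paragraph{Generalizations.}
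Theorem~\ref{thm:main} also classifies constraints in finite semigroups. All finite groups and all finite commutative semigroups are tractable (Corollary~\ref{cor:semigroup}). We further classify \textsf{DSN} with a regular language attached to each pair (Corollary~\ref{cor:dsn}). For example, suppose that the $i$-th pair may only use labels from a set $A_i$. Unless $\textsf{P}=\NP$, the problem is tractable exactly when any two of these sets are nested or disjoint, and it then remains tractable if each pair also has a constraint in a finite group (Corollary~\ref{cor:laminar}).

\section{Technical Overview}
\label{sec:overview}

The algorithm follows the plan of~\cite{FM23,AGW24}: bound the width of minimal solutions, then use dynamic programming. We measure width in the line graph, since two parts of a walk save nothing by merely crossing at a vertex. The main task is to show that, if $L$ has no obstruction, then minimal solutions in the line graph have bounded treewidth.

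\paragraph{Two paths.}
Suppose that two paths $B$ and $C$, both part of a minimal solution, meet many times. By Ramsey's theorem we can select meeting points between which $B$ always reads an idempotent $b$ and $C$ always reads an idempotent $c$. As there is no obstruction, one of the two paths can be replaced by mixtures of both. If $B$ and $C$ visit the meeting points in the same order, then a mixture can avoid any given part of either path. This contradicts minimality.

If they visit them in opposite orders, there is no contradiction: this happens in optimal solutions to \textsf{DSN}. However, by mixing repeatedly, we show that one of the paths, say $B$, can be replaced by walks that zigzag, going forward along $B$ and backward along $C$. We get a contradiction if $C$ gives access to a second way forward. This can be a third path that meets $C$, or a part of $C$ that itself jumps forward along $B$ (Figure~\ref{fig:bypass}). We then say that $C$ is a \emph{bypass} for $B$. We do not control which of the two paths gets to zigzag, so we need two paths that are bypasses for each other.

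\begin{figure}[h]
\centering
\begin{tikzpicture}[>=Stealth,scale=.85]
 \draw[->,thick] (0,0) node[left]{$B$} -- (6,0);
 \draw[->,thick] (0,-1.2) node[left]{$C'$} -- (6,-1.2);
 \foreach \x in {2,4,6}{\draw[->,blue,dashed,thick] (\x-.5,0) -- (\x-1.5,-1.2);}
 \foreach \x in {4,6}{\draw[->,blue,dashed,thick] (\x-1.5,-1.2) -- (\x-2.5,0);}
 \node[blue] at (5.7,-.6) {$C$};
 \begin{scope}[xshift=8cm,yshift=-.4cm]
 \draw[->,thick] (0,0) node[left]{$B$} -- (6.4,0);
 \foreach \x in {.6,2.6,4.6}{
   \draw[line width=2.5pt] (\x+.3,0) -- (\x+.7,0);
   \draw[->,blue,dashed,thick] (\x,0) to[bend left=70] (\x+1,0);}
 \foreach \x in {2.6,4.6}{\draw[->,blue,dashed,thick] (\x+1,0) to[bend left=45] (\x-2,0);}
 \node[blue] at (5.6,-.7) {$C$};
 \end{scope}
\end{tikzpicture}
\caption{The two ways in which the dashed path $C$ can be a bypass for $B$. Left: it meets a third path. Right: it jumps over the marked edges of $B$.}
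\label{fig:bypass}
\end{figure}

\paragraph{Challenges for arbitrary solutions.}
Three things are missing from this picture. First, a walk could intersect itself at many different scales. We show in Section~\ref{sec:mixing} that it can be taken to consist of a bounded number of simple paths.

Second, the fact that an edge is needed does not mean that a particular path through it is needed. Other parts of the walk may use the same edge, and mixing may reorder and repeat those parts. In Section~\ref{sec:strands} we therefore mark families of edges, one family at a time, and keep a minimal set of paths through each new family. We call these paths \emph{strands}. Section~\ref{sec:nobypass} makes the argument above precise for strands.

Third, we must turn large treewidth into bypasses. A strand can have many neighbors that only run backward alongside it and lead nowhere. Section~\ref{sec:treewidth} chooses the next marked edges so that no such neighbor can contain them all.

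\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic definitions.}
Graphs are directed, and may have loops and parallel edges. In the proofs we allow edges to be labeled by words. The \emph{label} of a walk is the concatenation of the labels of its edges. A \emph{path} is a walk with no repeated vertex; we also count a single loop edge as a path. A \emph{cycle} is a nonempty closed walk in which only the first vertex is repeated. The \emph{treewidth} of a graph is that of its underlying undirected graph.

An $st$-walk is \emph{accepted} if its label is in $L$. A graph with terminals $s,t$ is a \emph{witness} if it has an accepted walk. A witness is \emph{minimal} if every accepted walk uses every edge. A graph is \emph{coherent} if all labels are nonempty and, at each vertex, the labels of the outgoing edges have the same first letter. Line graphs will be coherent. Sections~\ref{sec:mixing}--\ref{sec:treewidth} prove the following.

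\begin{theorem}[Treewidth Bound]
\label{thm:treewidth}
If $L$ has no obstruction, then there is a constant $\omega$ such that every finite, coherent, minimal witness has treewidth at most $\omega$.
\end{theorem}

\paragraph{The monoid.}
Write $u\equiv v$ if $xuz\in L\Leftrightarrow xvz\in L$ for all $x,z$, and if moreover $u$ and $v$ have the same first letter or are both empty. This is a congruence of finite index. Let $M=\Sigma^*/{\equiv}$. Only the class of a label ever matters, so we identify words with their classes and write $=$ for $\equiv$. A nonempty word $b$ is idempotent exactly when $bb=b$ in $M$.

The conditions of Definition~\ref{def:obstruction} depend only on the classes of $b,c,x,z$ and of the words in $Y$. There are finitely many choices of these, $M$ is computable from an automaton, and each choice can be tested by intersecting regular languages. This proves the decidability statement of Theorem~\ref{thm:main}. It also shows that we may replace $b$ and $c$ by any of their positive powers.

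\paragraph{Tools.}
We use Menger's theorem for edge-disjoint directed paths, and Ramsey's theorem for pairs. A standard consequence of the latter is that every long enough sequence of elements of $M$ has a nonempty run of consecutive elements whose product is idempotent. We also use the grid theorem of Robertson and Seymour~\cite{RS86}: for every $r$, every graph of large enough treewidth has the $r\times r$ grid as a minor.

\section{Mixing and Path Decomposition}
\label{sec:mixing}

From here to the end of Section~\ref{sec:algo}, we assume that $L$ has no obstruction. This assumption enters only through the first lemma below.

\paragraph{Mixing two edges.}
Let $\beta$ and $\gamma$ be distinct edges whose labels $b$ and $c$ are idempotent and have the same first letter. A \emph{mixed edge} for $\beta,\gamma$ is a new edge of the following form. For some $\delta,\delta'\in\{\beta,\gamma\}$, it goes from the tail of $\delta$ to the head of $\delta'$. Its label is a product of $b$'s and $c$'s that uses both, starts with the label of $\delta$, and ends with the label of $\delta'$. Up to $\equiv$ there are finitely many mixed edges, and we remember one such product for each.

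\begin{lemma}[Mixing Lemma]
\label{lem:mixing}
Let $\beta,\gamma$ be edges as above in a witness. After adding all mixed edges, we can delete one of $\beta$ and $\gamma$ and still have a witness.
\end{lemma}

\begin{proof}
Write an accepted walk as $W_0\delta_1W_1\cdots\delta_rW_r$, where $\delta_i\in\{\beta,\gamma\}$ and the $W_i$ avoid both edges. We may assume $r\ge1$. Let $w_i$ be the label of $W_i$ and $d_i$ that of $\delta_i$. Put
\[
x=w_0d_1,\qquad Y=\{d_iw_id_{i+1}\mid 1\le i<r\},\qquad z=d_rw_r .
\]
Condition (O1) holds because $d_i^3=d_i$. So (O2) fails, and by symmetry we may assume that $\langle\{c\}\cup\Mix(b,c)\rangle$ contains a word of $L$.

Regroup this word by attaching to each pass $p$ the factor $d$ that ends the preceding connector and the factor $d'$ that starts the next one. The word then alternates between labels $w_i$ and factors $dpd'$. Here $d$ is the label of the edge $\delta\in\{\beta,\gamma\}$ at whose tail the preceding $W_i$ ends, and $d'$ is the label of the edge $\delta'$ at whose head the next one starts. If $\delta=\delta'=\gamma$ and $p=c$, then $\gamma$ realizes $dpd'$. Otherwise a mixed edge does. This gives an accepted walk that avoids $\beta$.
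\end{proof}

\paragraph{Bounding the number of paths.}
Our first application removes almost all cycles from a walk. The expressions in the proof are known elsewhere as linear path schemes~\cite{LS04}.

\begin{lemma}[Path Decomposition Lemma]
\label{lem:paths}
There is a constant $k$, depending only on $L$, such that every coherent witness has an accepted walk that is a concatenation of at most $k$ paths.
\end{lemma}

\begin{proof}
Consider all ways of writing an accepted walk as $U_0Y_1^{k_1}U_1\cdots Y_r^{k_r}U_r$, where the $Y_i$ are cycles and $k_i\ge1$. The \emph{size} of the expression is $\sum|U_i|+\sum|Y_i|$; it ignores the exponents. Choose an expression of minimum size, then with $r$ maximum, then with $\sum k_i$ minimum. No $U_i$ repeats a vertex, as otherwise we could split off a cycle and increase $r$. Also $k_i\le|M|$ by the pigeonhole principle. It remains to bound $r$.

Let $n$ be a constant to be fixed below. If $r$ is large enough, then Ramsey's theorem gives pairwise nonconsecutive indices $i_0<\dots<i_n$ with the following properties. All the walks $Y_{i_l}^{k_{i_l}}$ have the same label $y$, and the part of the walk strictly between any two of them has the same label $w$. Thus $wyw=w$. By coherence, $y$ and $w$ have the same first letter. So $b=yw$ and $c=wy$ are idempotents with the same first letter. Let $x$ be the label of the walk up to the end of $Y_{i_0}^{k_{i_0}}$, and let $z$ be its label from the start of $Y_{i_n}^{k_{i_n}}$. Then $xwz\in L$, so the following graph is a witness:
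\[
s\xrightarrow{\ xw\ }1\xrightarrow{\ b\ }2\xrightarrow{\ y\ }3\xrightarrow{\ c\ }4\xrightarrow{\ wz\ }t .
\]
Apply Lemma~\ref{lem:mixing} to the edges labeled $b$ and $c$. The resulting walk uses a mixed edge whose product has the factor $bc$. Indeed, all other mixed edges go from $3$ to $2$, and with those alone the walk would need both original edges. Since $bc=ywwy$, we get
\[
x\,w\,y^{j_1}\,w\cdots y^{j_{p-1}}\,w\,z\in L\qquad\text{with some }j_l=0 .
\]
The least $p$ for which such a word exists depends only on $(x,y,w,z)\in M^4$. We take $n\ge2$ at least as large as all these values. By replacing occurrences of $w$ with $wyw$, we can then make $p=n$.

Now multiply each exponent $k_{i_l}$, for $0<l<n$, by $j_l$, and delete the cycles whose exponent becomes zero. This gives an accepted walk with an expression of smaller size, a contradiction.
\end{proof}

\section{Strands of a Minimal Witness}
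\label{sec:strands}

\paragraph{Asymptotic conventions.}
Suppose that Theorem~\ref{thm:treewidth} fails, and fix a sequence of coherent minimal witnesses whose treewidth tends to infinity. We write $H$ for the $n$-th witness, and all objects that we choose in $H$ depend on $n$. A quantity is \emph{bounded} if it is bounded independently of $n$, and \emph{large} if it tends to infinity with $n$. We freely pass to subsequences, which we do only finitely many times. In particular, anything with a bounded number of possible values can be assumed not to depend on $n$. By Lemma~\ref{lem:paths} and minimality, $H$ is the union of at most $k$ paths.

We work with a large, linearly ordered index set $I$. To \emph{thin} is to replace $I$ by a large subset. By Ramsey's theorem, a coloring of the indices, or of the pairs of indices, with boundedly many colors is constant after thinning.

\paragraph{Families.}
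A \emph{family} $a=(a_i)_{i\in I}$ consists of pairwise distinct vertices, or of pairwise distinct edges. A family contained in a path is \emph{monotone} if the path visits it in increasing or in decreasing order of the indices. Two families $a,a'$ on a path are \emph{synchronized} if both $a_i,a'_i$ precede both $a_j,a'_j$ whenever $i<j$, or if this holds whenever $i>j$. They are \emph{separated} if one family entirely precedes the other.

\begin{lemma}
\label{lem:order}
After thinning, two families on a path are both monotone, and they are either synchronized or separated.
\end{lemma}

\begin{proof}
Thin so that the relative order of $a_i,a'_i,a_j,a'_j$ is the same for all $i<j$. Both families are then monotone; say $a$ is increasing. By distinctness, $a'_i\ne a_j$ for $i\ne j$. If $a'_i$ follows $a_j$ for all $i<j$, then the families are separated once we drop the last index. If $a'_j$ precedes $a_i$ for all $i<j$, they are separated once we drop the first index. Otherwise $a'_i$ precedes $a_j$, and $a_j$ precedes $a'_l$, for all $i<j<l$, and the families are synchronized.
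\end{proof}

\paragraph{Systems of strands.}
Let $\cS$ be a set of paths and $F$ a set of edges. A walk is \emph{assembled from $\cS$ relative to $F$} if it is a concatenation of boundedly many paths, its \emph{pieces}, each of which is a subpath of a member of $\cS$ or has no edge in $F$.

\begin{definition}[System]
\label{def:system}
A \emph{system} consists of a large index set $I$, a bounded list of pairwise disjoint edge families, and a bounded set $\cS$ of paths of $H$. The families are called \emph{types}, their edges are called \emph{marks}, and the paths are called \emph{strands}. We require the following.
\begin{itemize}
\item[(S1)] Each strand contains all or none of the marks of each type, and contains at least one type. The types on a strand are monotone and pairwise synchronized.
\end{itemize}
A strand is \emph{forward} or \emph{backward} according to whether it visits the indices in increasing or decreasing order. The \emph{own marks} of a strand $P$ are those of the earliest type in the list that $P$ contains. We write $F_P$ for the set of all marks of that type or of an earlier type. We further require:
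\begin{itemize}
\item[(S2)] Some accepted walk is assembled from $\cS$ relative to the set of all marks.
\item[(S3)] For no strand $P$ is there an accepted walk assembled from $\cS\setminus\{P\}$ relative to $F_P$, even after passing to a subsequence and thinning.
\end{itemize}
\end{definition}

The only edges of $F_P$ on $P$ are its own marks. Thinning a system gives a system, and so does reversing the order of $I$. By Lemma~\ref{lem:paths}, there is a system with no types and no strands, over any large index set. The next lemma lets us mark any family that we like.

\begin{lemma}[Marking Lemma]
\label{lem:marking}
Consider a system and an edge family $g$. By thinning, shortening strands, appending $g$ to the list of types if it is not there, and adding strands, we can obtain a system in which some strand contains $g$. The old strands keep their direction and their own type.
\end{lemma}

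\begin{proof}
After thinning, $g$ either equals an old type, index by index, or is disjoint from all old types. Once $g$ is a type of a system, some strand contains it: by minimality of $H$, the walk in (S2) uses its edges. So we may assume that $g$ is disjoint from the old types.

Fix the walk in (S2). Thin so that each strand, and each piece with no old mark, contains none of $g$ or contains all of $g$ monotonically. By Lemma~\ref{lem:order}, we may also assume that on each strand containing it, $g$ is synchronized with the old marks or separated from them. In the second case, cut the strand between the two groups and keep the part with the old marks. Let $\cN$ consist of the parts that were cut off, together with the pieces that contain $g$ and no old mark. The walk is now assembled from $\cS\cup\cN$ relative to all marks, including $g$.

Choose a minimal subset $\cN'\subseteq\cN$ such that, for some subsequence and thinning, an accepted walk is assembled from $\cS\cup\cN'$ relative to all marks. Pass to this subsequence and thinning, and add $\cN'$ to the strands. Conditions (S1) and (S2) hold. For $P\in\cN'$, the set $F_P$ consists of all marks, so (S3) follows from the choice of $\cN'$. For an old strand $P$, no new strand has an edge in $F_P$, and the shortened strands are subpaths of the old ones. So a violation of (S3) for $P$ would be a violation in the old system.
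\end{proof}

A \emph{refinement} of a system is obtained by thinning and by applying Lemma~\ref{lem:marking}, finitely many times.

\paragraph{Bypasses.}
A vertex family \emph{lies on} a strand if it is contained in the strand and synchronized with its marks. For example, after thinning, the tails of a type lie on every strand containing that type, and so do the heads. Two distinct strands \emph{meet} if some vertex family lies on both.

\begin{definition}[Bypass]
\label{def:bypass}
A strand $C$ is a \emph{bypass} for a strand $B$ if they meet and one of the following holds.
\begin{itemize}
\item[(B1)] $C$ meets a strand other than $B$.
\item[(B2)] There are families $h^1,h^2$ lying on both $B$ and $C$ with the following properties for each $i$. The strand $B$ goes from $h^1_i$ to $h^2_i$ through its own mark of index $i$. The strand $C$ goes from $h^1_i$ to $h^2_i$ by a subpath $X_i$ that has no inner vertex on $B$ and no edge in $F_B$.
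\end{itemize}
\end{definition}

A family that lies on a strand still does so in any refinement, after thinning. Indeed, each of its vertices, except those with extreme indices, is between two own marks, and shortening does not remove those. Hence meeting and being a bypass are preserved by refinement. We now show that two strands cannot be bypasses for each other, and then that large treewidth produces two such strands.

\section{Excluding Mutual Bypasses}
\label{sec:nobypass}

This section proves the following proposition.

\begin{proposition}
\label{prop:nobypass}
In any system, two strands that meet have opposite directions, and no two strands are bypasses for each other.
\end{proposition}

\paragraph{The limit graph.}
We first summarize a system by one infinite graph that does not depend on $n$. Choose boundedly many vertex families, called \emph{hubs}. We include one lying on each strand, and those that witness the meetings and bypasses under consideration. Thin so that hubs on a common strand are synchronized. Thin further so that, for all hubs $h,h'$ on a strand $P$, the subpath of $P$ from $h_i$ to $h'_j$ has the same label $P_{hh'}\in M$ for all distinct $i,j$ ordered in the direction of $P$. Then
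\begin{equation}
\label{eq:compose}
P_{hh'}\,P_{h'h''}=P_{hh''}.
\end{equation}
In particular $P_{hh}$ is idempotent. By coherence, the first letter of $P_{hh'}$ depends only on $h$.

Let $W$ be the walk in (S2). Its pieces have boundedly many endpoints. So, after restricting $I$ to a large interval, each piece either contains no mark, or is a subpath of a strand that contains all the marks and hubs of that strand in its interior. For each piece of the second kind, choose a hub $h$ on its strand. Thin so that the labels of the parts of this piece before and after $h_i$ do not depend on $i$.

The \emph{limit graph} $\Lambda$ has a vertex for each boundary between pieces of $W$, including its two ends, which are the terminals. It also has a vertex $(h,\theta)$ for each hub $h$ and each \emph{position} $\theta\in\mathbb{Q}\setminus\{0\}$. Its edges are of two kinds.
\begin{itemize}
\item For all hubs $h,h'$ on a strand $P$, there is a \emph{$P$-step} from $(h,\theta)$ to $(h',\theta')$, labeled $P_{hh'}$, whenever $\theta<\theta'$ if $P$ is forward, and whenever $\theta>\theta'$ if $P$ is backward. It is a \emph{$P$-crossing} if $\theta$ and $\theta'$ have opposite signs.
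\item Each piece of $W$ with no mark gives an edge with the same endpoints and label. Each piece on a forward strand, with chosen hub $h$, gives an edge from its start to $(h,-1)$ and an edge from $(h,1)$ to its end, labeled as its parts before and after $h_i$. For backward strands, we exchange $-1$ and $1$.
\end{itemize}

Any finite subgraph of $\Lambda$ can be \emph{realized} in $H$. Choose an increasing map $\varphi$ from its positions to $I$ that sends negative positions to the first third of $I$ and positive ones to the last third. Send $(h,\theta)$ to $h_{\varphi(\theta)}$. Each edge then becomes a path of $H$ with the same label. Let $I_0$ be the middle third of $I$. A $P$-crossing becomes a subpath of $P$, and every other edge becomes a path that has no mark with index in $I_0$.

\begin{lemma}
\label{lem:crossing}
The graph $\Lambda$ has an accepted walk. Every accepted walk of $\Lambda$ contains a $P$-crossing for every strand $P$.
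\end{lemma}

\begin{proof}
The walk $W$ gives an accepted walk, by~\eqref{eq:compose}. An accepted walk with no $P$-crossing is realized by a walk assembled from $\cS\setminus\{P\}$ relative to the marks with index in $I_0$. This contradicts (S3).
\end{proof}

Let $h$ be a hub on $P$. By~\eqref{eq:compose}, any $P$-crossing can be split into three $P$-steps, the middle one joining $(h,-\epsilon)$ and $(h,\epsilon)$ for a small $\epsilon>0$. So we can \emph{normalize} a walk so that all its $P$-crossings are the same edge, at the hub $h$.

\paragraph{Routes.}
A \emph{route} from $h$ to $h'$ is a sequence of steps whose positions have been forgotten. Formally, it is a sequence of hubs from $h$ to $h'$, with a strand specified for each two consecutive hubs, on which both lie. All walks of $\Lambda$ that follow a given route have the same label.

\begin{lemma}
\label{lem:place}
Let $R$ be a route from $h$ to $h'$, and let $\theta,\theta'$ be positions.
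\begin{enumerate}
\item[(a)] Some walk with no crossing follows $R$ and starts at $(h,\theta)$. Likewise, some such walk ends at $(h',\theta')$.
\item[(b)] If $\theta<0<\theta'$ and $R$ uses a forward strand $P$, then some walk follows $R$ from $(h,\theta)$ to $(h',\theta')$ and its only crossing is a $P$-crossing. The same holds if $\theta>0>\theta'$ and $P$ is backward.
\item[(c)] If $\theta,\theta'$ have the same sign and $R$ uses strands of both directions, then some walk with no crossing follows $R$ from $(h,\theta)$ to $(h',\theta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take small steps. For (b), apply (a) to the parts of $R$ before and after a step on $P$. For (c), find two consecutive steps of opposite directions, and apply (a) to the parts before and after them. Place the turning point beyond both loose ends, on the same side of $0$.
\end{proof}

\paragraph{Strands with the same direction.}
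We prove slightly more than the first claim of Proposition~\ref{prop:nobypass}, for later use. Given a forward strand $P$ and a hub $h$, a \emph{$P$-substitute at $h$} is an extra edge from $(h,\theta)$ to $(h,\theta')$, with $\theta<0<\theta'$. Its label must be idempotent, and must be the label of a route from $h$ to $h$ that uses $P$.

\begin{lemma}
\label{lem:parallel}
Let $P\ne P'$ be forward strands, and let $h$ be a hub on $P'$. If we delete all $P$-crossings from $\Lambda$ and add all $P$-substitutes at $h$, then there is no accepted walk.
\end{lemma}

\begin{proof}
Suppose that there is one. Normalize it so that its $P'$-crossings are all equal to one edge $\gamma$ at $h$. Consider the finite graph formed by its edges and $\gamma$, and let $\beta_1,\dots,\beta_r$ be the substitutes in this graph. Apply Lemma~\ref{lem:mixing} to $\beta_1$ and $\gamma$, then to $\beta_2$ and $\gamma$, and so on, until either $\gamma$ or all the $\beta_i$ have been deleted. Each mixed edge goes from a negative to a positive position, and has the label of a route that uses both $P$ and $P'$.

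If all the $\beta_i$ were deleted, use Lemma~\ref{lem:place}(b) to replace each mixed edge by a walk whose only crossing is on $P'$. We get an accepted walk of $\Lambda$ with no $P$-crossing. If $\gamma$ was deleted, replace each mixed edge and each remaining $\beta_i$ by a walk whose only crossing is on $P$. We get an accepted walk with no $P'$-crossing. Both outcomes contradict Lemma~\ref{lem:crossing}.
\end{proof}

If two forward strands $P,P'$ meet at $h$, then $P$-crossings normalized at $h$ are $P$-substitutes, so Lemmas~\ref{lem:crossing} and~\ref{lem:parallel} contradict each other. For two backward strands, reverse the order of $I$. This proves that \emph{strands that meet have opposite directions}.

\paragraph{Strands with opposite directions.}
Let a forward strand $B$ and a backward strand $C$ meet at $h$, and put $b=B_{hh}$ and $c=C_{hh}$. A \emph{zigzag} is an extra edge from $(h,\theta)$ to $(h,\theta')$, with $\theta<0<\theta'$. Its label must be an idempotent of the form $d=b\,c\,d'$, where $d'$ is a product of $b$'s and $c$'s that ends with $b$.

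\begin{lemma}[Zigzag Lemma]
\label{lem:zigzag}
Possibly after exchanging $B$ with $C$ and reversing the order of $I$, the following holds. If we delete all $B$-crossings from $\Lambda$ and add all zigzags, then there is an accepted walk.
\end{lemma}

\begin{proof}
Normalize an accepted walk so that its only $B$-crossing goes from $u=(h,-\epsilon)$ to $v=(h,\epsilon)$, and its only $C$-crossing goes from $v$ to $u$. Take the graph formed by its edges. Let $N$ be such that any $N-1$ elements of $M$ have a run with an idempotent product. Replace the two crossings by a \emph{ladder} on vertices $u=u_0,u_1,\dots,u_{2N}=v$, whose inner vertices are new. For each $r$, the ladder has an edge $\beta_r$ from $u_{r-1}$ to $u_r$ labeled $b$, and an edge $\gamma_r$ in the other direction labeled $c$. As $b$ and $c$ are idempotent, the graph is still a witness.

Apply Lemma~\ref{lem:mixing} to each pair $\beta_r,\gamma_r$ in turn, counting mixed edges as part of the ladder. By symmetry, we may assume that $\beta_r$ is deleted for at least $N$ values of $r$. Take an accepted walk and cut it at its visits to $u$ and $v$. The label of each part that runs in the ladder is a product of $b$'s and $c$'s, so it is the label of a route on $B$ and $C$. We replace these parts as follows.
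\begin{itemize}
\item A part from $u$ to $u$, or from $v$ to $v$, uses both $b$ and $c$. By Lemma~\ref{lem:place}(c), we can replace it by a walk with no crossing.
\item A part from $v$ to $u$ uses $c$. By Lemma~\ref{lem:place}(b), we can replace it by a walk whose only crossing is on $C$.
\item A part from $u$ to $v$ uses a mixed edge from $u_{r-1}$ to $u_r$ for each deleted $\beta_r$. The product on such an edge starts with $b$ and contains $c$. So the product for the whole part has at least $N$ occurrences of $bc$. At $N$ of them, double the $b$ and cut between the two copies. This gives $N-1$ consecutive factors, each starting with $bc$ and ending with $b$, and some run of them has an idempotent product $d$. Replace the part by a zigzag labeled $d$, preceded and followed by walks with no crossing, given by Lemma~\ref{lem:place}(a).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nobypass}]
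It remains to refute that strands $B$ and $C$ are bypasses for each other. They meet at some hub $h$ and have opposite directions. The hypothesis is symmetric, so we may assume that $B$ is forward and that Lemma~\ref{lem:zigzag} gives an accepted walk $W'$ with zigzags and no $B$-crossing. We now use the fact that $C$ is a bypass for $B$.

\medskip
\textbf{Case (B1): $C$ meets a strand $C'\neq B$ at a hub $h'$.}
Then $C'$ is forward. Consider a zigzag with label $d=bcd'$. Put $p=b\,C_{hh'}$ and $q=C_{h'h}\,d'$, so that $d=pq$. Then $d=p\,(qdp)\,q$. The element $qdp$ is idempotent, and it is the label of a route from $h'$ to $h'$ that uses $B$. By Lemma~\ref{lem:place}(a), we can replace the zigzag by a $B$-substitute at $h'$, preceded and followed by walks with no crossing. Doing this for all zigzags of $W'$ contradicts Lemma~\ref{lem:parallel} for $P=B$ and $P'=C'$.

\medskip
\textbf{Case (B2): $C$ has subpaths $X_i$ from $h^1_i$ to $h^2_i$ as in Definition~\ref{def:bypass}.}
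By thinning, we may assume that all the $X_i$ have the same label $\xi$. Then $c=C_{hh^1}\,\xi\,C_{h^2h}$. Obtain $\tilde B$ from $B$ by replacing its part from $h^1_i$ to $h^2_i$ with $X_i$, for every $i\in I_0$. The $X_i$ are pairwise disjoint and have no inner vertex on $B$, so $\tilde B$ is a path. It has no mark of $F_B$ with index in $I_0$.

Let $K$ be the finite graph formed by the edges of $W'$, and choose a map $\varphi$ for its positions as in the definition of realization. We modify $K$ as follows. Consider a zigzag from $(h,\theta)$ to $(h,\theta')$ with label $d=bcd'$. Replace it by a fresh copy of the part of $\tilde B$ from $h_{\varphi(\theta)}$ to $h_{\varphi(\theta')}$. For every $i\in I_0$, attach to the copies of $h^1_i$ and $h^2_i$ loop edges labeled, respectively,
\[
y_1=B_{h^1h}\,C_{hh^1}\qquad\text{and}\qquad y_2=C_{h^2h}\,d'\,B_{hh^2}.
\]
We have $B_{hh^1}\,y_1\,\xi\,y_2=d\,B_{hh^2}$. Hence, by~\eqref{eq:compose}, traversing the copy and taking each loop once gives the label
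\[
B_{hh^1}\,y_1\xi y_2\,\bigl(B_{h^2h^1}\,y_1\xi y_2\bigr)^{|I_0|-1}\,B_{h^2h}\;=\;d^{|I_0|}\,b\;=\;d .
\]
So the modified graph is a witness.

Both $y_1$ and $y_2$ are labels of closed routes that use $B$ and $C$. As in Lemma~\ref{lem:place}(c), a loop attached at index $i$ can therefore be realized by a closed walk of $H$, made of boundedly many subpaths of $B$ and $C$, whose marks have indices a bounded number of places away from $i$ in $I$. Thus every edge of the modified graph is realized by a nonempty walk of $H$, and this graph is coherent.

By Lemma~\ref{lem:paths}, it has an accepted walk made of at most $k$ paths. This walk consists of at most $k$ of the new loops, boundedly many edges of $K$ that are not zigzags, and boundedly many subpaths of copies of $\tilde B$. Realize it in $H$, and remove from $I_0$ the boundedly many indices of marks used by its loops. For the remaining large index set, the walk is assembled from $\cS\setminus\{B\}$ relative to $F_B$. This contradicts (S3).
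\end{proof}

\section{Bounding the Treewidth}
\label{sec:treewidth}

We now use the large treewidth of $H$ to contradict Proposition~\ref{prop:nobypass}.

\paragraph{Anchored strands.}
A strand is \emph{anchored} if there are subgraphs $(Z_i)_{i\in I}$ of $H$, each connected in the undirected sense, with three properties:
\begin{itemize}
\item $Z_i$ contains the own mark of index $i$ of the strand;
\item any two of the $Z_i$ share a vertex;
\item each edge of $H$ is in boundedly many of the $Z_i$.
\end{itemize}
This is preserved by refinement.

\begin{lemma}
\label{lem:anchored}
Some system has an anchored strand. Every strand that meets an anchored strand is anchored.
\end{lemma}

\begin{proof}
The graph $H$ has a large grid minor. Let $Z_i$ be the subgraph that models the union of the $i$-th row and the $i$-th column. These subgraphs are connected and pairwise intersect, and each edge is in at most two of them. Pick an edge of each, thin so that these edges are distinct, and apply Lemma~\ref{lem:marking} to the system with no types.

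If an anchored strand $P$ meets $P'$ at $h$, add to $Z_i$ the subpaths of $P$ and of $P'$ that join $h_i$ to their own marks of index $i$, including those marks. By synchronization, each edge is added to at most two of the $Z_i$.
\end{proof}

\begin{proposition}
\label{prop:findbypass}
If $B$ is an anchored strand, then some refinement has a strand that is a bypass for $B$.
\end{proposition}

\begin{proof}
We may assume that $B$ is forward. Let $(e_i)$ be its own marks. Refinements may shorten $B$, so we write $B_0$ for the path as it is now. A \emph{jump over $e_i$} is a path of $H$ whose ends are on $B_0$, on different sides of $e_i$, and that has no inner vertex on $B_0$. It is \emph{advancing} if it starts before $e_i$. The edge $e_i$ is itself such a jump, and every other jump over $e_i$ is edge-disjoint from $B_0$.

\medskip
\textbf{Step 1: There are many jumps.}
Let $m=\lfloor|I|^{1/4}\rfloor$, and select $m$ indices that are at least $m^3$ places apart in $I$. A \emph{block} is the set of vertices of $B_0$ between two consecutive selected own marks.

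Let $U$ be a set of vertices whose intersection with $B_0$ is exactly one block. There are $\Omega(m^3)$ edges with exactly one endpoint in $U$. Indeed, with too few such edges, we could find some $e_i$ in this block and some $e_{i'}$ in another block such that $Z_i$ and $Z_{i'}$ contain none of them. Then $Z_i$ would be inside $U$ and $Z_{i'}$ outside, although they intersect. Now $H$ is the union of at most $k$ paths, and a path enters $U$ at most once more than it leaves $U$. So if $\ell$ edges leave $U$, then at most $k(\ell+1)$ enter it. Hence $\ell=\Omega(m^3)$.

By Menger's theorem, there are $\Omega(m^3)$ edge-disjoint paths from the block to the rest of $B_0$. We can shorten each of them to a jump that starts in the block and passes over one of the two marks delimiting it. For each block, keep the mark that at least half of these jumps pass over. We obtain a large set $J$ of at most $m$ indices, and for each $j\in J$ a set $\cX_j$ of $\Omega(m^3)$ edge-disjoint jumps over $e_j$. These jumps are different from $e_j$, and they start in a block adjacent to $e_j$.

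Thin $I$ to $J$. The system now has $O(m)$ marks. For the rest of the proof, a jump is \emph{clean} if it contains none of these marks.

\medskip
\textbf{Step 2: Choosing new marks.}
Call a path $T$ \emph{forced} if every edge of $H$ that leaves a vertex of $T$, other than its last vertex, belongs to $T$ or to $B_0$. A forced path must take an edge outside $B_0$ whenever there is one. So, of two forced paths with the same first edge, one is a prefix of the other. For an edge $g$ and $j\in J$, let $T(g,j)$ be the longest forced path that starts with $g$ and contains no clean advancing jump over $e_j$. It is empty if there is no such path.

The jumps over $e_j$ contained in $T(g,j)$ are edge-disjoint, and they alternate in direction. Each advancing one contains a mark, so there are $O(m)$ in total. If a forced path contains the first edge of some $X\in\cX_j$, then it contains all of $X$ or ends inside $X$. Hence $T(g,j)$ contains the first edges of only $O(m)$ members of $\cX_j$.

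We go through $J$ in decreasing order, and choose $g_j$ to be the first edge of a member of $\cX_j$ such that
\begin{equation}
\label{eq:choice}
g_j\notin T(g_{j'},j)\qquad\text{for all }j'>j .
\end{equation}
This is possible because only $O(m^2)$ of the $\Omega(m^3)$ candidates are excluded. The tail of $g_j$ is in a block adjacent to $e_j$. So, after thinning, the tails form a family lying on $B$.

Apply Lemma~\ref{lem:marking} to $g$, and let $C$ be a strand containing $g$. The $g_j$ are not on $B_0$, so $C\ne B$, and $C$ meets $B$ at their tails. By Proposition~\ref{prop:nobypass}, the strand $C$ is backward.

\medskip
\textbf{Step 3: The strand $C$ is a bypass.}
Drop the last index after defining, for each other current index $j$ with successor $j'$, the subpath $C_j$ of $C$ that starts with $g_{j'}$ and ends with $g_j$. By~\eqref{eq:choice}, $C_j$ is not a prefix of $T(g_{j'},j)$. So it is not forced, or it contains a clean advancing jump over $e_j$. Thin so that the same alternative holds for all $j$. Note that any choice of one vertex from each $C_j$ gives, after thinning, a family lying on $C$.

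Suppose first that the $C_j$ are not forced. Some vertex $h'_j$ of $C_j$, other than the last, has an outgoing edge $g'_j$ that is in neither $C_j$ nor $B_0$. As $C$ is a path, $g'_j$ is not in $C$. Thin and apply Lemma~\ref{lem:marking} to $g'$. A strand containing $g'$ is neither $B$ nor $C$, and it meets $C$ at $h'$. So (B1) holds.

Suppose now that each $C_j$ contains a clean advancing jump $X_j$ over $e_j$, from $h^1_j$ to $h^2_j$. After thinning, $h^1$ and $h^2$ are families lying on $C$. By Lemma~\ref{lem:order}, each of them is synchronized with the $e_j$ on $B_0$ or separated from them. If both are synchronized, then they lie on $B$ once we drop the extreme indices, and (B2) holds.

If $h^1$ is separated from the $e_j$, let $g'_j$ be the edge of $B_0$ that leaves $h^1_j$. It is not in $C$, which leaves $h^1_j$ along $X_j$. Apply Lemma~\ref{lem:marking} to $g'$. A strand containing $g'$ is not $C$. It is not $B$ either, because by (S1) the types on $B$ are synchronized with the $e_j$. This strand meets $C$ at $h^1$, so (B1) holds. If $h^2$ is separated from the $e_j$, argue in the same way with the edge of $B_0$ that enters $h^2_j$.
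\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
By Lemma~\ref{lem:anchored}, some system has an anchored strand $B$. By Proposition~\ref{prop:findbypass}, some refinement has a bypass $C$ for $B$. The strand $C$ meets $B$, so it is anchored, and a further refinement has a bypass $D$ for $C$. Then $C$ is also a bypass for $D$. If $D=B$, we know this already. If $D\ne B$, it holds by (B1), since $C$ meets $B$. This contradicts Proposition~\ref{prop:nobypass}.
\end{proof}

\section{Computing an Edge-Minimum Walk of Bounded Treewidth}
\label{sec:algo}

We now prove the first item of Theorem~\ref{thm:main}. The algorithm is a treewidth version of the configuration algorithm of~\cite{AGW24}, in the style of~\cite{FM23}.

\paragraph{The line graph.}
Let $G=(V,E)$ be the input. The empty walk can be checked directly, and we try every choice $e_0$ for the first edge of a nonempty walk. Define a graph $\hat G$ on the vertex set $E\cup\{\top\}$. It has an edge $(e,f)$ whenever the head of $e$ is the tail of $f$, and an edge $(e,\top)$ whenever the head of $e$ is $t$. All edges leaving $e$ carry the label of $e$, so $\hat G$ is coherent. The vertex $e$ has the cost of the edge $e$, and $\top$ has cost zero.

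The $st$-walks of $G$ that start with $e_0$ correspond to the walks from $e_0$ to $\top$ in $\hat G$, with the same labels. So we want a cheapest set of vertices of $\hat G$ that induces a witness with terminals $e_0,\top$. Such a set contains a minimal witness, which has treewidth at most $\omega$ by Theorem~\ref{thm:treewidth}.

\paragraph{Configurations.}
A \emph{configuration} is a pair $(D,\rho)$, where $D$ is a set of at most $\omega+3$ vertices of $\hat G$ containing $e_0$ and $\top$, and $\rho\subseteq D\times M\times D$. Let $\cl_D(\rho)$ be the smallest superset of $\rho$ that contains the triples for empty walks and for single edges within $D$, and that is closed under composing $(u,p,v)$ and $(v,q,w)$ into $(u,pq,w)$. We derive configurations, each with a \emph{value}, by the following rules.
\begin{itemize}
\item \emph{Start:} derive $(D,\cl_D(\emptyset))$ with value $0$.
\item \emph{Introduce:} from $(D,\rho)$, derive $(D',\cl_{D'}(\rho))$ for $D'\supseteq D$, with the same value.
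\item \emph{Forget:} from $(D,\rho)$, derive its restriction to $D\setminus\{v\}$, adding the cost of $v$ to the value.
\item \emph{Join:} from $(D,\rho_1)$ and $(D,\rho_2)$, derive $(D,\cl_D(\rho_1\cup\rho_2))$, adding the two values.
\end{itemize}
There are polynomially many configurations and rule instances. Each rule outputs the sum of its input values plus a nonnegative constant. So Knuth's generalization of Dijkstra's algorithm~\cite{Knu77} computes, in polynomial time, the least value of every derivable configuration and a derivation attaining it. A configuration is \emph{final} if $D=\{e_0,\top\}$ and $\rho$ contains some $(e_0,p,\top)$ with $p\in L$. We take a final configuration of least value, and return $e_0$, $\top$, and the vertices forgotten in its derivation.

\paragraph{Correctness.}
For soundness, let $Z$ be the set of vertices forgotten in a derivation of $(D,\rho)$. By induction, the cost of $Z$ is at most the value, and each triple of $\rho$ is realized by a walk in the subgraph induced by $Z\cup D$. So the returned set induces a witness. Its cost is at most the final value plus the cost of $e_0$.

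For completeness, take a minimal witness $H$ within an optimal set. Take a nice tree decomposition of $H$ of width at most $\omega$ with an empty root bag (see~\cite{Cyg15}), and add $e_0$ and $\top$ to every bag. Apply the rules from the leaves to the root. By induction, at a node with bag $D$ we derive a configuration that contains every triple over $D$ realized in the part of $H$ at or below that node. This is because such a walk splits, at its visits to $D$, into edges within $D$ and walks already recorded at one of the children. Each vertex of $H$ other than $e_0$ and $\top$ is forgotten exactly once. So at the root we get a final configuration whose value, plus the cost of $e_0$, is the optimum.

An accepted walk in the returned subgraph is found by a search in its product with an automaton for $L$. This proves the first item of Theorem~\ref{thm:main}.

\section{Hardness in the Presence of an Obstruction}
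\label{sec:hardness}

We prove the second item of Theorem~\ref{thm:main}. The reduction lets two walks make choices and rewards them for sharing edges. This idea is used in~\cite{KWWY16}, and a version with one path for the variables and one for the clauses appears in~\cite{FNSZ20}. Here, the obstruction is what forces both walks to be present.

By the PCP theorem~\cite{ALMSS98}, there is $\delta>0$ for which the following is \NP-hard. Given $m$ clauses with three literal occurrences each, distinguish whether they are simultaneously satisfiable or every assignment violates at least $\delta m$ of them.

\paragraph{Preparing the obstruction.}
Let $(b,c,x,z,Y)$ be an obstruction. By taking powers, we may assume that $b=ab'$ and $c=ac'$ have the same length $\ell\ge3$, where $a$ is a letter. We may also assume that all connectors have length at least $2$. To see this, take a word $x\,p_1\,y_1\,p_2\cdots p_r\,z$ of $L$ given by (O1), and use the connectors $xp_1$, $p_iy_ip_{i+1}$, and $p_rz$. Condition (O1) still holds. So does (O2), because padding a pass with $b$ or $c$ on each side gives a mixture or a power of the same pass.

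\paragraph{The graph.}
A \emph{junction} is an edge labeled $a$ between two fresh vertices. We create an initial junction, whose tail we call $u$, a junction for each literal occurrence, and a vertex $v$. A \emph{$b$-link} is a fresh path labeled $b'$ from the head of a junction to the tail of another junction, or to $v$. We define \emph{$c$-links} in the same way, with the label $c'$.

For each variable, with $n'$ occurrences say, form two lists of $n'$ junctions: its positive occurrences and its negative occurrences, each padded with fresh junctions. Use $b$-links to join consecutive junctions in each list, and to join the end of each list to the start of both lists of the next variable. Use $c$-links to join each occurrence in a clause to each occurrence in the next clause. Both constructions start at the initial junction and end at $v$. Finally, add fresh paths labeled $x$ from $s$ to $u$, labeled $z$ from $v$ to $t$, and labeled $y$ from $v$ to $u$ for each $y\in Y$. Let $\kappa$ be the total length of these last paths, which is a constant.

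\paragraph{Correctness.}
A path from $u$ to $v$ whose links are all $b$-links chooses an assignment, and visits $3m+1$ junctions, including the occurrences of the true literals. A path whose links are all $c$-links chooses one occurrence in each clause, and visits $m+1$ junctions. Two such paths share the initial junction and the chosen occurrences that are true, and no other edge. So together they have $A+j$ edges, where $A=\ell(4m+2)-m-1$ and $j$ is the number of clauses whose chosen literal is false.

If the formula is satisfiable, choose two such paths with $j=0$. By (O1) and idempotence, they form a witness together with the connectors, with at most $A+\kappa$ edges. Conversely, every $st$-walk alternates between connectors and passes from $u$ to $v$, and each pass reads a power of $b$, a power of $c$, or a mixture. By (O2), an accepted walk has a pass with only $b$-links and a pass with only $c$-links. If every assignment violates at least $\delta m$ clauses, it therefore uses at least $A+\delta m$ edges. As $A=O(m)$, the two cases differ by a constant factor for large $m$. This completes the proof of Theorem~\ref{thm:main}.

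Some constant factor is always achievable. If $L$ has an automaton with $q$ states, then an optimal subgraph has an accepted walk that uses each edge at most $q$ times. So a shortest accepted walk is a $q$-approximation.

\section{Connections to Semigroups and \textsf{DSN}}
\label{sec:dsn}

\paragraph{Semigroup constraints.}
Suppose that edges are labeled by elements of a fixed finite semigroup $S$, and that the product along the walk must equal a fixed element. This is $\EMW(L)$ for a regular language over the alphabet $S$, so Theorem~\ref{thm:main} determines its complexity. The criterion is often easy to check.

\begin{corollary}
\label{cor:semigroup}
If every idempotent of $S$ commutes with all elements of $S$, then the problem is in polynomial time. This applies to all finite groups and all finite commutative semigroups.
\end{corollary}

\begin{proof}
Suppose that there is an obstruction. By taking powers, we may assume that $b$ and $c$ evaluate to idempotents of $S$. By (O2), the word given by (O1) has both $b$ and $c$ among its passes. These idempotents commute with everything, so replacing every pass by $bc$ does not change the value of the word. This contradicts (O2).
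\end{proof}

\paragraph{Several terminal pairs.}
For fixed regular languages $L_1,\dots,L_k$, the problem $\DSN(L_1,\dots,L_k)$ takes a labeled graph with costs and pairs $(s_1,t_1),\dots,(s_k,t_k)$. It asks for a cheapest subgraph that contains, for each $i$, an $s_it_i$-walk with label in $L_i$. Let $L=L_1\,\#_1\,L_2\cdots\#_{k-1}\,L_k$, where the separators $\#_i$ are fresh letters.

\begin{corollary}
\label{cor:dsn}
If $L$ has no obstruction, then $\DSN(L_1,\dots,L_k)$ is in polynomial time. Otherwise it is \NP-hard under Turing reductions.
\end{corollary}

\begin{proof}
To reduce to $\EMW(L)$ with costs, add an edge of cost zero labeled $\#_i$ from $t_i$ to $s_{i+1}$ for each $i<k$. Conversely, an accepted walk for $L$ uses exactly one edge labeled $\#_i$ for each $i$. We can try all choices of these edges, and each choice leaves an instance of $\DSN(L_1,\dots,L_k)$.
\end{proof}

A family of sets is \emph{laminar} if any two of its members are nested or disjoint. A \emph{group language} is a language recognized by a morphism to a finite group.

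\begin{corollary}
\label{cor:laminar}
Let $A_1,\dots,A_k\subseteq\Sigma$. If this family is laminar, then $\DSN(A_1^*\cap K_1,\dots,A_k^*\cap K_k)$ is in polynomial time for all group languages $K_1,\dots,K_k$. Otherwise, $\DSN(A_1^*,\dots,A_k^*)$ is \NP-hard under Turing reductions.
\end{corollary}

\begin{proof}
Suppose that the family is laminar and that the corresponding language $L$ has an obstruction. Consider the word given by (O1). It has both $b$ and $c$ as passes, and a pass can be doubled, so neither contains a separator. By taking powers, we may assume that $b$ and $c$ evaluate to the identity in each of the $k$ groups. Each pass lies in one of the $k$ components of the word. The alphabets of the components that contain a pass all include the common first letter of $b$ and $c$, so they form a chain. Take a pass in a component with the least of these alphabets; say it is $c$. Replacing every pass $b$ by $bc$ then keeps the word in $L$, contradicting (O2).

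If the family is not laminar, then for some $i<j$ there are letters $a\in A_i\cap A_j$, $a'\in A_i\setminus A_j$, and $a''\in A_j\setminus A_i$. An obstruction is given by $b=aa'$, $c=aa''$, $x=\#_1\cdots\#_{i-1}$, $Y=\{\#_i\cdots\#_{j-1}\}$, and $z=\#_j\cdots\#_{k-1}$.
\end{proof}

Over a one-letter alphabet, Corollary~\ref{cor:laminar} recovers the tractability of \textsf{DSN} for fixed $k$~\cite{FR06} and of its version with fixed modular constraints~\cite{AGW24}. With nested alphabets, it gives an exact algorithm for the monotonic directed problem of~\cite{KWWY16} with a fixed number of demands. Its hardness part is essentially the two-demand lower bound of~\cite{KWWY16}.

\section{Future Work}

\paragraph{The exponent.}
Our proof gives no explicit bound on $\omega$. How does the best bound grow with the size of the syntactic monoid of $L$? For lengths modulo $q$, the width bound of~\cite{AGW24} is only logarithmic in $q$.

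\paragraph{Recognizing tractable languages.}
The test in Section~\ref{sec:prelim} is exponential in $|M|$, because it enumerates the set $Y$. We do not know whether a bounded number of connectors always suffices, nor the complexity of the test when $L$ is given by an automaton.

\paragraph{Two-way queries.}
If a query may traverse edges in both directions, then two passes can share an edge while reading it in opposite ways. It would be interesting to find the corresponding obstruction.

\end{document}
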